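\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\newcommand*{\CC}{\mathbb{C}}
\newcommand*{\ZZ}{\mathbb{Z}}
\newcommand*{\cD}{\mathcal{D}}
\newcommand*{\cR}{\mathcal{R}}
\newcommand*{\eps}{\varepsilon}

\begin{document}

\title[The recursion for open intersection numbers]{A short proof of the topological recursion for open intersection numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14H15; Secondary 14H70, 37K10}

\begin{abstract}
We give a short proof of Safnuk's topological recursion for open intersection numbers. It starts from the determinant formula for the Kontsevich-Penner integral and does not assume any Virasoro or $W$-constraints. An orthogonality argument controls the Taylor coefficients of the Baker-Akhiezer kernel along the diagonal, and the coefficients of orders two and three give the recursion. Its two differential operators turn out to be, up to constants, the first and second derivatives with respect to $x = \frac12 z^2$.
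\end{abstract}

\maketitle

\section{Introduction}

The study of descendent integrals for Riemann surfaces with boundary began with the work of Pandharipande, Solomon and Tessler \cite{PST} on the disk. Their conjectures for higher genus were proved by Buryak and Tessler \cite{BT}, using a construction of Solomon and Tessler. Buryak \cite{Buryak} enlarged the generating function so as to include boundary descendents, and Alexandrov \cite{Alex1, Alex2} identified the result with a Kontsevich-Penner matrix integral.

In \cite{Safnuk}, Safnuk showed that the correlation functions of this integral obey a residue recursion on the curve $x = \frac12 z^2$. Compared with the Eynard-Orantin recursion \cite{EO}, it has an additional cubic part and two correction terms given by differential operators. The proof has two halves. The first, due to Alexandrov, converts Kac-Schwarz operators \cite{KS} into elements of the algebra $W_{1+\infty}$ having the integral as an eigenfunction, and uses commutation relations to find the eigenvalues. The second sums the resulting $W$-constraints, splits every term according to parity, and reassembles the terms into two master equations, with the help of a renormalization rule. The constraints were later put in free field form \cite{Alex3} and recognized as an Airy structure \cite{BBCCN}. From this, Borot, Kramer and Sch\"uler \cite{BKS} obtained a different recursion for the same numbers, again with Alexandrov's constraints as input.

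Here we prove Safnuk's formula, for all genera and any number of points, directly from the expression of the matrix integral as a determinant. This is the point at which the first half of the earlier proof begins. The main step is Lemma~\ref{lem:Kernel}: after one differentiation and the removal of its pole, the Baker-Akhiezer kernel lies in $V \otimes V^\perp$, where $V$ is spanned by the Airy series and its derivatives. Both master equations follow by expanding an exponential to third order. No commutators or eigenvalues have to be computed, the times are never split by parity, and no divergent sum appears. The $W$-constraints come out as a by-product.

The tools we use are not new. The operator $A$ and the relations \eqref{eqn:Airy} are taken from \cite{Alex1}, and go back to \cite{KS}. Lemma~\ref{lem:Sato} is a standard part of Sato's theory, as is the expansion of a vertex operator along the diagonal \cite{DJKM, SW}. The idea of extracting loop equations from a Christoffel-Darboux kernel is due to Berg\`ere and Eynard \cite{BE}, where a version of the exponential formula \eqref{eqn:Exponential} also appears; see \cite{BCGS, BEdual} for recent applications to other curves, and \cite{BR, Wang} for closed formulas for open intersection numbers of a related kind. The final passage from master equations to residues is the usual one \cite{EO, KZ, Safnuk}. Our contribution is the short path from the determinant to the master equations.

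Section~\ref{sect:Model} recalls the matrix integral and its wave functions, and Section~\ref{sect:TR} fixes the notation for the recursion. The master equations are derived in Section~\ref{sect:Master}, and the recursion (Theorem~\ref{thm:Main}) in Section~\ref{sect:Residue}.

\section{Open intersection numbers and the Kontsevich-Penner model}
\label{sect:Model}

Let $t = (t_1, t_2, \ldots)$, give $t_k$ weight $k$, and write
\begin{equation*}
    x = x(z) = \frac{z^2}{2}, \qquad
    \xi(t,z) = \sum_{k \geq 1} t_k z^k, \qquad
    [z^{-1}] = \Bigl( \frac{1}{z}, \frac{1}{2z^2}, \frac{1}{3z^3}, \ldots \Bigr).
\end{equation*}
The Kontsevich-Penner series $\tau(t) = e^{F(t)}$, called $\tau_1$ in \cite{Safnuk}, is defined by the formal Gaussian integrals over hermitian $N \times N$ matrices
\begin{equation*}
    \tau\Bigl( \sum_{j=1}^N [\lambda_j^{-1}] \Bigr)
    = \frac{\int \det(1 + \Lambda^{-1}\Phi)^{-1} e^{-\Tr(\Phi^3/6 + \Lambda\Phi^2/2)}\, d\Phi}
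           {\int e^{-\Tr \Lambda\Phi^2/2}\, d\Phi},
\end{equation*}
where $\Lambda = \diag(\lambda_1, \ldots, \lambda_N)$ and $N$ is arbitrary. By \cite[Section 2]{Alex2} it equals Buryak's generating function of open intersection numbers, with $(2i+1)!!\,t_{2i+1}$ and $2^{i+1}(i+1)!\,t_{2i+2}$ marking interior and boundary descendents respectively. As in \cite{Safnuk}, the correlation functions will be defined from $\tau$, so the geometry plays no role in the proof.

The Harish-Chandra-Itzykson-Zuber formula evaluates the integral as
\begin{equation}
    \label{eqn:Det}
    \tau\Bigl( \sum_{j=1}^N [\lambda_j^{-1}] \Bigr)
    = \frac{\det\bigl( \phi_{i-1}(\lambda_j) \bigr)_{i,j=1}^N}{\Delta(\lambda)},
    \qquad \Delta(\lambda) = \prod_{i<j} (\lambda_j - \lambda_i)
\end{equation}
(see \cite[Sections 2 and 3]{Alex1}), where
\begin{equation*}
    \phi_k(z) = \frac{1}{\sqrt{2\pi}\,\rho(z)} \int v^{k-1} e^{xv - v^3/6}\, dv,
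    \qquad \rho(z) = z^{-3/2} e^{z^3/3}.
\end{equation*}
This integral is expanded formally about the saddle point $v = z$, which gives $\phi_k \in z^k \bigl(1 + z^{-3}\CC[[z^{-3}]]\bigr)$. Formula \eqref{eqn:Det} is the only fact about $\tau$ that we use.

Put $A = \rho^{-1} \circ \frac{d}{dx} \circ \rho = \frac{1}{z}\frac{d}{dz} + z - \frac{3}{2z^2}$. Differentiating under the integral and integrating by parts, we get
\begin{equation}
    \label{eqn:Airy}
    A\phi_k = \phi_{k+1}, \qquad x\phi_k = \tfrac12 \phi_{k+2} - (k-1)\phi_{k-1}.
\end{equation}
Let $\Res$ denote the coefficient of $dz/z$. Let $V \subset \CC((z^{-1}))$ be the span of $\phi_1, \phi_2, \ldots$, leaving out $\phi_0$, and let $V^\perp$ be the set of $h \in \CC((z^{-1}))$ with $\Res fh\,dz = 0$ for all $f \in V$. Then \eqref{eqn:Airy} gives
\begin{equation}
    \label{eqn:Stable}
    A(\CC\phi_0 + V) \subset V, \qquad xV \subset V, \qquad xV^\perp \subset V^\perp.
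\end{equation}
We say that a power series in $t$ lies in a vector space if the coefficient of each monomial in $t$ does.

\begin{lemma}
    \label{lem:Sato}
    The series $\Psi(t,z) = e^{-\xi(t,z)}\tau(t + [z^{-1}])$ lies in $\CC\phi_0 + V$, and the series $\Psi^*(t,z) = e^{\xi(t,z)}\tau(t - [z^{-1}])$ lies in $V^\perp$.
\end{lemma}

\begin{proof}
    We may substitute $t = \sum_{j=1}^N [\lambda_j^{-1}]$ with $N$ arbitrarily large, since the monomials of a given weight $d \leq N$ become linearly independent forms of degree $d$ in the $\lambda_j^{-1}$. Then $e^{-\xi(t,z)} = \prod_j (1 - z/\lambda_j)$. Apply \eqref{eqn:Det} to $\lambda_1, \ldots, \lambda_N, z$. The product cancels the factors of the denominator that involve $z$, so expansion along the last column writes $\Psi$ as a combination of $\phi_0(z), \ldots, \phi_N(z)$ with coefficients independent of $z$.

    For the second claim, fix $k$ and take $N \geq k+2$. For every integer $a \leq k$, the residue theorem gives
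    \begin{equation*}
        \Res_{z \to 0} \frac{z^a\,dz}{\prod_j (z - \lambda_j)}
        = -\sum_{i=1}^N \frac{\lambda_i^a}{\prod_{j \neq i} (\lambda_i - \lambda_j)}.
    \end{equation*}
    Applying this to each term of $\phi_k(z)\tau(t - [z^{-1}])$, we obtain
    \begin{equation*}
        \Res \phi_k \Psi^*\,dz = \pm \lambda_1 \cdots \lambda_N
        \sum_{i=1}^N \frac{\phi_k(\lambda_i)\, \tau(t - [\lambda_i^{-1}])}{\prod_{j \neq i} (\lambda_i - \lambda_j)}.
    \end{equation*}
    By \eqref{eqn:Det}, $\Delta(\lambda)$ times this sum is the expansion along the last row of the determinant with rows $\phi_0, \ldots, \phi_{N-2}, \phi_k$. Two of the rows are equal.
\end{proof}

\section{Topological recursion}
\label{sect:TR}

We follow the notation of \cite{Safnuk}. By \eqref{eqn:Det} and the form of the $\phi_k$, the weight of every monomial in $F$ is a positive multiple of $3$. For $2g \in \ZZ$, let $F_{g,n}$ be the part of $F$ of degree $n$ and weight $3(2g-2+n)$. This agrees with the grading by augmented genus in \cite{Safnuk}, the weight condition being the dimension constraint on the moduli space. We will see in Section~\ref{sect:Residue} that only $g \geq 0$ occurs.

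For $2g-2+n > 0$, the correlation functions are
\begin{equation*}
    W_{g,n}(z_1, \ldots, z_n) = \delta_1 \cdots \delta_n F_{g,n},
    \qquad \delta_i = \sum_{k \geq 1} \frac{dz_i}{z_i^{k+1}} \frac{\partial}{\partial t_k}.
\end{equation*}
For $2g-2+n \leq 0$ they are zero, except for
\begin{equation*}
    W_{0,1} = -z^2\,dz, \qquad W_{\frac12,1} = \frac{dz}{z}, \qquad
    W_{0,2} = B(z_1,z_2) = \frac{dz_1\,dz_2}{(z_1-z_2)^2}.
\end{equation*}
In all cases $W_{g,n}$ is a rational differential, homogeneous of degree $-3(2g-2+n)$ under simultaneous scaling of its variables. We set $\widetilde{W}_{g,n} = W_{g,n}$ for $(g,n) \neq (0,2)$, and
\begin{equation*}
    \widetilde{W}_{0,2}(z_1,z_2) = B(z_1,z_2) - \frac{dx(z_1)\,dx(z_2)}{(x(z_1)-x(z_2))^2}
    = \frac{dz_1\,dz_2}{(z_1+z_2)^2}.
\end{equation*}

Write $\vec{z} = (z_1, \ldots, z_n)$. The recursion involves the expressions
\begin{align*}
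    \cR^{(2)}W_{g,n+1}(w;\vec{z}) &= \widetilde{W}_{g-1,n+2}(w,w,\vec{z})
    + \sum^{\circ}_{\substack{g_1+g_2 = g \\ Z_1 \sqcup Z_2 = \vec{z}}}
    \prod_{i=1}^2 W_{g_i,|Z_i|+1}(w,Z_i), \\
    \cR^{(3)}W_{g,n+1}(w;\vec{z}) &= W_{g-2,n+3}(w,w,w,\vec{z})
    + \sum^{\circ}_{\substack{g_1+g_2+g_3 = g \\ Z_1 \sqcup Z_2 \sqcup Z_3 = \vec{z}}}
    \prod_{i=1}^3 W_{g_i,|Z_i|+1}(w,Z_i) \\*
    &\quad + 3\sum_{\substack{g_1+g_2 = g-1 \\ Z_1 \sqcup Z_2 = \vec{z}}}
    W_{g_1,|Z_1|+1}(w,Z_1)\, \widetilde{W}_{g_2,|Z_2|+2}(w,w,Z_2),
\end{align*}
where $\circ$ means that the terms with a factor $W_{g,n+1}$ are omitted. It also involves the kernels
\begin{equation*}
    K^{(j)}(z_0,w) = \frac{(-1)^j \int_{\zeta=0}^{-w} B(z_0,\zeta) - \int_{\zeta=0}^{w} B(z_0,\zeta)}
    {2j\,(-w^2\,dw)^{j-1}}, \qquad j = 2,3,
\end{equation*}
and two operators, which act on a $1$-form through its coefficient of $dw$:
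\begin{equation*}
    \cD_1 = dw \Bigl( -\frac{d}{dw} + \frac{1}{w} \Bigr), \qquad
    \cD_2 = \frac{dw^2}{2} \Bigl( \frac{d^2}{dw^2} - \frac{3}{w}\frac{d}{dw} + \frac{3}{w^2} \Bigr).
\end{equation*}
From now on $x$ without an argument means $x(w)$, and a prime denotes $\frac{d}{dx} = \frac{1}{w}\frac{d}{dw}$. Since $f\,dx = wf\,dw$, these operators are simply
\begin{equation}
    \label{eqn:D}
    \cD_1(f\,dx) = -f'\,dx^2, \qquad \cD_2(f\,dx) = \tfrac12 f''\,dx^3.
\end{equation}

\section{Master equations from the Baker-Akhiezer kernel}
\label{sect:Master}

Set $\eps = x(z) - x(w)$ and
\begin{equation*}
    C(z,w) = \frac{z+w}{2}\, e^{\xi(t,w) - \xi(t,z)}\, \tau(t + [z^{-1}] - [w^{-1}]).
\end{equation*}
This series lies in $\CC[[z^{-1},w^{-1}]][z,w]$, and $C/\eps$ is the Baker-Akhiezer kernel, up to normalization. We let $A$ act on the variable $z$.

\begin{lemma}
    \label{lem:Kernel}
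    The series $P = (\eps A - 1)C$ lies in $V \otimes V^\perp$. That is, the coefficient in $P$ of each monomial in $t$ is a finite sum $\sum_{k \geq 1} \phi_k(z) h_k(w)$ with $h_k \in V^\perp$.
\end{lemma}

\begin{proof}
    Since $e^{\xi([w^{-1}],z)} = (1 - z/w)^{-1}$, the expansions of $C/\eps$ in powers of $z/w$ and of $w/z$ are, respectively,
    \begin{equation*}
        -w^{-1} e^{\xi(t,w)}\, \Psi(t - [w^{-1}], z)
        \qquad \text{and} \qquad
        z^{-1} e^{-\xi(t,z)}\, \Psi^*(t + [z^{-1}], w).
    \end{equation*}
    By the Leibniz rule, $\eps^2 A$ takes both of them to $P$. Now fix a monomial in $t$, and use Lemma~\ref{lem:Sato} and \eqref{eqn:Stable}. The first expansion shows that the coefficient in $P$ of each power of $w$ lies in $V$. As the degree in $z$ is bounded above, we get a finite sum $\sum_{k \geq 1} \phi_k(z) h_k(w)$. The second expansion shows that the coefficient of each power of $z$ lies in $V^\perp$. The $h_k$ are linear combinations of these coefficients, because $\phi_k$ has leading term $z^k$.
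\end{proof}

Call a series $f(w)$ \emph{regular} if it contains no negative even power of $w$, or equivalently if $\Res x^m f\,dx = 0$ for all $m \geq 0$. If $f$ is regular, then so is $f'$.

Substitute $z = w(1 + 2\eps/w^2)^{1/2}$, and expand in $\eps$ at fixed $w$:
\begin{equation*}
    G = \frac{\rho(z)}{\rho(w)}\, \frac{C(z,w)}{w\,\tau(t)} = \sum_{j \geq 0} G_j(w) \frac{\eps^j}{j!}.
\end{equation*}
Each $G_j$ is a power series in $t$ with coefficients in $\CC((w^{-1}))$. Multiplication by $\rho(z)/\rho(w)$ turns $A$ into $\partial_\eps$, and therefore turns $P$ into $w\tau\,(\eps\partial_\eps - 1)G$. Hence
\begin{equation*}
    (A^j P)\big|_{z=w} = (j-1)\, w\tau\, G_j.
\end{equation*}
By Lemma~\ref{lem:Kernel}, each coefficient of the left side has the form $\sum_{k \geq 1} \phi_{k+j}(w) h_k(w)$, and $\Res x^m \phi_{k+j} h_k\,dw = 0$ because $x^m\phi_{k+j} \in V$. Since $w\,dw = dx$, we conclude that
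\begin{equation}
    \label{eqn:Regular}
    G_j \text{ is regular for all } j \geq 2.
\end{equation}

It remains to compute $G_2$ and $G_3$. Define
\begin{align*}
    \omega_1(z_1) &= \delta_1 F + d\xi(t,z_1) + W_{0,1}(z_1) + W_{\frac12,1}(z_1), \\
    \omega_2(z_1,z_2) &= \delta_1\delta_2 F + \widetilde{W}_{0,2}(z_1,z_2),
\end{align*}
and $\omega_r = \delta_1 \cdots \delta_r F$ for $r \geq 3$. Then
\begin{equation}
    \label{eqn:Exponential}
    \log G = \sum_{r \geq 1} \frac{1}{r!} \int_z^w \!\cdots\! \int_z^w \omega_r.
\end{equation}
Indeed, by definition
\begin{equation*}
    G = \frac{\tau(t + [z^{-1}] - [w^{-1}])}{\tau(t)}
    \cdot \Bigl( \frac{w}{z}\, e^{\xi(t,w) - \xi(t,z) + (z^3 - w^3)/3} \Bigr)
    \cdot \frac{z+w}{2\sqrt{zw}}.
\end{equation*}
The first factor gives the terms of \eqref{eqn:Exponential} that contain $F$, by Taylor's formula and $\int_z^w \delta_i = \sum_k \frac{1}{k}(z^{-k} - w^{-k})\frac{\partial}{\partial t_k}$. The second gives the rest of $\int_z^w \omega_1$, and the logarithm of the third is $\frac12 \int_z^w\!\int_z^w (z_1+z_2)^{-2}\,dz_1\,dz_2$.

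Write $\omega_r(w, \ldots, w) = y_r\,dx^r$. In the coordinate $x$, each integral in \eqref{eqn:Exponential} runs from $x + \eps$ to $x$, so the terms $r = 1, 2, 3$ give
\begin{equation*}
    \log G = -\Bigl( \eps y_1 + \frac{\eps^2}{2} y_1' + \frac{\eps^3}{6} y_1'' \Bigr)
    + \Bigl( \frac{\eps^2}{2} y_2 + \frac{\eps^3}{4} y_2' \Bigr)
    - \frac{\eps^3}{6} y_3 + O(\eps^4).
\end{equation*}
Exponentiating, we find
\begin{align*}
    G_2 &= y_1^2 + y_2 - y_1', \\
    G_3 &= -y_1^3 - 3y_1(y_2 - y_1') - y_3 + \tfrac32 y_2' - y_1''.
\end{align*}
By \eqref{eqn:Regular}, both $E_2 = G_2$ and $E_3 = \frac32 G_2' - G_3$ are regular. This proves the master equations, in the following form.

\begin{theorem}
    \label{thm:Master}
    The series
    \begin{equation*}
        E_2 = y_1^2 + y_2 - y_1'
        \qquad \text{and} \qquad
        E_3 = y_1^3 + 3y_1y_2 + y_3 - \tfrac12 y_1''
    \end{equation*}
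    contain no negative even power of $w$.
\end{theorem}

\begin{remark}
    The factor $j-1$ prevents any conclusion about $G_1 = -y_1$, which is in fact not regular. The cubic equation takes the place of this missing linear one. This is why a curve of degree $2$ has a recursion with cubic terms.
\end{remark}

\begin{remark}
    Let $Y = -w + w^{-2} + \sum_{k \geq 1} \bigl( kt_k w^{k-2} + w^{-k-2}\frac{\partial}{\partial t_k} \bigr)$. With colons denoting normal ordering,
    \begin{equation*}
        \tau E_2 = \Bigl( {:}Y^2{:} + \frac{1}{4w^4} - Y' \Bigr)\tau, \qquad
        \tau E_3 = \Bigl( {:}Y^3{:} + \frac{3Y}{4w^4} - \frac12 Y'' \Bigr)\tau.
    \end{equation*}
    For $k \geq -1$ the coefficient of $w^{-2k-4}$ in the first operator is $2\widehat{L}_k$, and for $k \geq -2$ the coefficient of $w^{-2k-6}$ in the second is $-3\widehat{M}_k$, in the notation of \cite[Section 2]{Safnuk} with $u = 1$. Thus Theorem~\ref{thm:Master} also reproves Alexandrov's constraints on $\tau$. We do not need this below.
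\end{remark}

\section{The residue formula}
\label{sect:Residue}

We now take Taylor coefficients in $t$. Since $\delta_i\, d\xi(t,w)$ is the expansion of $B(w,z_i)$ at $w = 0$, the definitions give, for every $n \geq 0$,
\begin{equation*}
    \delta_1 \cdots \delta_n (y_r\,dx^r) \big|_{t=0} = \sum_g W_{g,n+r}(w, \ldots, w, \vec{z}),
\end{equation*}
with $\widetilde{W}$ in place of $W$ when $r = 2$. For the moment, the genera in all sums, including those in $\cR^{(j)}$, range over $\frac12\ZZ$.

Fix $(g,n)$ with $2g-1+n > 0$, and let $j \in \{2,3\}$. Apply $\delta_1 \cdots \delta_n$ to $E_j\,dx^j$, set $t = 0$, and keep the part that is homogeneous of degree $-3(2g+n-j)$ in $(w,\vec{z})$. By the Leibniz rule and \eqref{eqn:D}, the result is the expansion at $w = 0$ of
\begin{equation}
    \label{eqn:Component}
    j\,W_{0,1}(w)^{j-1}\, W_{g,n+1}(w,\vec{z}) + S^{(j)},
\end{equation}
where the first summand collects the terms omitted from $\cR^{(j)}$, and
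\begin{align*}
    S^{(2)} &= \cR^{(2)}W_{g,n+1}(w;\vec{z}) + \cD_1 W_{g-\frac12,n+1}(w,\vec{z}), \\
    S^{(3)} &= \cR^{(3)}W_{g,n+1}(w;\vec{z}) - \cD_2 W_{g-1,n+1}(w,\vec{z}).
\end{align*}
By Theorem~\ref{thm:Master}, the expression \eqref{eqn:Component} is $dx^j$ times a regular series.

Let $p_2$ and $p_3$ be the odd and even parts, with respect to $w$, of
\begin{equation*}
    \int_{\zeta=0}^w B(z_0,\zeta) = \sum_{k \geq 1} w^k \frac{dz_0}{z_0^{k+1}},
\end{equation*}
so that $K^{(j)} = -p_j / \bigl(j\,W_{0,1}(w)^{j-1}\bigr)$. Since $W_{0,1}(w) = -w\,dx$ and $p_j/w^{j-1}$ is a power series in $w^2$, the product $K^{(j)}dx^j$ is $dx$ times a power series in $x$. Hence the product of $K^{(j)}$ with \eqref{eqn:Component} has no residue, which says that
\begin{equation*}
    \Res_{w \to 0} p_j\, W_{g,n+1}(w,\vec{z}) = \Res_{w \to 0} K^{(j)} S^{(j)}.
\end{equation*}
Add these equations for $j = 2$ and $j = 3$. The left sides sum to $W_{g,n+1}(z_0,\vec{z})$, because $W_{g,n+1}(w,\vec{z})$ is a combination of the forms $dw/w^{k+1}$ with $k \geq 1$.

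Finally, every factor $W_{h,m}$ or $\widetilde{W}_{h,m}$ in a nonzero term of $S^{(j)}$ has $2h-2+m < 2g-1+n$, and if $g < 0$ then each term has a factor with $h < 0$. By induction, all correlation functions of negative genus vanish, and may be dropped from the sums. This completes the proof of the main theorem of \cite{Safnuk}.

\begin{theorem}
    \label{thm:Main}
    For all $2g, n \in \ZZ_{\geq 0}$ with $2g-1+n > 0$,
    \begin{multline*}
        W_{g,n+1}(z_0,\vec{z}) = \Res_{w \to 0} \Bigl\{
            K^{(2)}(z_0,w) \Bigl[ \cR^{(2)}W_{g,n+1}(w;\vec{z}) + \cD_1 W_{g-\frac12,n+1}(w,\vec{z}) \Bigr] \\
            + K^{(3)}(z_0,w) \Bigl[ \cR^{(3)}W_{g,n+1}(w;\vec{z}) - \cD_2 W_{g-1,n+1}(w,\vec{z}) \Bigr]
        \Bigr\}.
    \end{multline*}
    This determines all the correlation functions of open intersection numbers from $W_{0,1} = -z^2\,dz$, $W_{\frac12,1} = dz/z$ and $W_{0,2} = B$.
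\end{theorem}

\end{document}
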